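\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Index}{\operatorname{Index}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ric}{\operatorname{Ric}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\newtheorem*{restated}{Theorem \ref{thm:curvature}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Capillary surfaces at every contact angle]{Capillary surfaces: rigidity and curvature estimates at every contact angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a weakly stable noncompact capillary surface immersed in a half-space of $\R^3$ is a half-plane, whatever its mean curvature $H$ and contact angle $\theta$. This removes the hypothesis $H\cos\theta\ge0$ from a theorem of Hong and Saturnino. More generally, a capillary surface in a half-space with finite index and $H>0$ is compact, with diameter at most $C\,\Index/H$. These results rest on a curvature estimate for strongly stable capillary surfaces in 3-manifolds with bounded geometry, whose constant depends on neither $H$ nor $\theta$.
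\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a Riemannian 3-manifold with smooth boundary. A capillary surface in $M$ is a complete, connected, two-sided immersed surface of constant mean curvature (CMC) which meets $\partial M$ exactly along its nonempty boundary, at a constant angle $\theta\in(0,\pi)$. We orient it so that its mean curvature $H$ is nonnegative, and we measure $\theta$ so that spherical caps smaller than a hemisphere have $\theta<\pi/2$. The surface is weakly stable if the second variation of the capillary energy is nonnegative for all compactly supported variations that preserve volume. It is strongly stable if this holds without the volume constraint.

Hong and Saturnino \cite{HS} established a Bernstein theorem and curvature estimates for these surfaces. In both results the sign of $H\cos\theta$ matters. The purpose of this paper is to show that it plays no role.

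\subsection{Noncompact capillary surfaces}
Complete two-sided stable minimal surfaces in $\R^3$ are planes, by work of do Carmo--Peng \cite{dCP}, Fischer-Colbrie--Schoen \cite{FCS} and Pogorelov \cite{Po}. Complete noncompact CMC surfaces of finite index are minimal, by work of da Silveira \cite{dS} and L\'opez--Ros \cite{LR}.

In a half-space, Hong and Saturnino \cite[Theorem 1.5]{HS} proved that a weakly stable noncompact capillary surface is a half-plane provided that $H\cos\theta\geq0$. Li, Zhou and Zhu \cite{LZZ} independently treated stable minimal surfaces under an area growth assumption. The later extensions that we know of concern minimal hypersurfaces in higher dimensions; see Wang--Zhang \cite{WZ} and Li--Lu--Xia \cite{LLX}. We settle the remaining case for surfaces, $H>0$ and $\theta>\pi/2$.

\begin{theorem}\label{thm:rigidity}
Let $\Sigma$ be a noncompact capillary surface in a half-space of $\R^3$, with any contact angle $\theta\in(0,\pi)$.
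\begin{enumerate}
\item If $\Sigma$ has finite index, then it is minimal.
\item $\Sigma$ is weakly stable if and only if it is a half-plane.
\end{enumerate}
\end{theorem}

No embeddedness, properness or area growth is assumed. Souam \cite{So} showed that compact weakly stable capillary surfaces immersed in a half-space are spherical caps, so the classification is now complete.

\begin{corollary}\label{cor:classification}
A weakly stable capillary surface in a half-space of $\R^3$ is a half-plane or a spherical cap.
\end{corollary}

\subsection{Curvature estimates}
Let $\Sigma$ be a strongly stable edged (that is, possibly incomplete) capillary surface. Write $A$ for its second fundamental form and $d_\Sigma(p)$ for the intrinsic distance from $p$ to the edge. Extending the interior estimates of Schoen \cite{Sc} and Rosenberg--Souam--Toubiana \cite{RST}, Theorem 1.6 of \cite{HS} states that
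\[
|A(p)|\min\{d_\Sigma(p),\ \iota,\ \Lambda^{-1/2},\ (H\cos\theta)_-^{-1}\}\le C(\theta).
\]
Here $\iota$ and $\Lambda$ are injectivity radius and curvature bounds for $M$, and $t_-=\max\{-t,0\}$. For obtuse angles this puts no upper bound on $H$. It also gives no uniform control as $\theta$ tends to $0$ or $\pi$. That limit was studied by Chodosh--Edelen--Li \cite{CEL} for minimizers, and by Eichmair--Koerber \cite{EK} for embedded weakly stable minimal surfaces whose support has mean curvature $O(\sin\theta)$. We remove both the last entry of the minimum and the dependence on the angle.

\begin{theorem}\label{thm:curvature}
There is an absolute constant $C_0$ with the following property. Let $M$ have bounded geometry at scale $\rho$, and let $\Sigma$ be a strongly stable edged capillary surface in $M$, with any mean curvature and any contact angle. Then
\[
|A(p)|\min\{d_\Sigma(p),\rho\}\le C_0\qquad\text{for all }p\in\Sigma .
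\]
In a half-space of $\R^3$ we have $|A(p)|\le C_0/d_\Sigma(p)$.
\end{theorem}

Bounded geometry is defined in Definition \ref{def:bg}; every compact $M$ has it at some scale. In one respect it asks more than \cite{HS} does: it bounds two derivatives of the metric in charts, and hence one derivative of the second fundamental form of $\partial M$ (see Remark \ref{rmk:derivative}).

The diameter bound of \cite[Section 5]{HS}, stated there for $\theta\le\pi/2$ with a constant depending on $\theta$, now holds uniformly for all angles.

\begin{corollary}\label{cor:diameter}
Let $M$ have bounded geometry at scale $\rho$, and let $\Sigma$ be a capillary surface in $M$ with finite strong index $\Index_s(\Sigma)$ and $H\ge2C_0/\rho$. Then $\Sigma$ is compact, and its intrinsic diameter is at most $4C_0\Index_s(\Sigma)/H$. In a half-space this holds for every $H>0$.
\end{corollary}

Let us describe the method. In \cite{HS} the metric $g$ of $\Sigma$ is multiplied by the square of a positive Jacobi function. The boundary of the resulting surface is convex if $H\cos\theta\ge0$, but concave otherwise. We use instead the hyperbolic metric $\lambda^2g$ with geodesic boundary. From $\lambda$, the height, and the function $u=1-\cos\theta\,\nu_3$, which up to a factor is the test function of \cite{HS}, we build an explicit function $F$. It is a strict subsolution of $J-\frac14\lambda^2$ with the capillary boundary condition, where $J$ is the Jacobi operator. Since $\frac14$ is the bottom of the spectrum of the hyperbolic plane, this rules out large stable regions when $H>0$. The construction of $F$ is the main new step.

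Several other ingredients are borrowed. Test functions made from a uniformizing metric go back to \cite{dCP}, and the threshold $\frac14$ is familiar from the study of the operators $\Delta-aK$ (see \cite{FCS,BC}). The exponential cutoff is that of Brooks \cite{Br}. The use of the Harnack inequality for the height at small angles appears in \cite{CEL,EK}.

\subsection{Organization of the paper}
Section \ref{sec:prelim} contains definitions and basic identities. The subsolution is constructed in Section \ref{sec:sub}. Theorem \ref{thm:curvature} is proved in Section \ref{sec:curv}, and the other results are deduced in Section \ref{sec:index}. Appendix \ref{app} proves two local lemmas that do not involve stability.

\section{Preliminaries}\label{sec:prelim}

\subsection{Edged capillary surfaces}
We follow the sign conventions of \cite{HS}. Let $D$ be the connection of $M$, $N$ the outer unit normal of $\partial M$, and $h_{\partial M}=\langle DN,\cdot\rangle$. An \emph{edged capillary surface} is a connected surface $\Sigma$, not necessarily complete, immersed in $M$ with unit normal $\nu$, such that:
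\begin{itemize}
\item $A=\langle D\nu,\cdot\rangle$ has constant trace $H\ge0$;
\item the boundary $\Gamma$ of $\Sigma$, which may be empty, is the preimage of $\partial M$;
\item $\langle\nu,-N\rangle=\cos\theta$ on $\Gamma$.
\end{itemize}
Balls $B_R(p)$ and distances are intrinsic, and $d_\Sigma(p)\in(0,\infty]$ is the supremum of the radii of compact closed balls centered at $p$. We abbreviate
\[
c=\cos\theta,\qquad s=\sin\theta .
\]

Along $\Gamma$, let $\tau$ be a unit tangent, $\eta$ the outer conormal and $\kappa=\langle D_\tau\eta,\tau\rangle$. Define the unit vector $T$ by $\nu=-cN+sT$. The Jacobi operator is $J=\Delta+|A|^2+\Ric_M(\nu,\nu)$, and the second variation is
\[
Q(f,\varphi)=\int_\Sigma\langle\nabla f,\nabla\varphi\rangle-(|A|^2+\Ric_M(\nu,\nu))f\varphi-\int_\Gamma qf\varphi,
\]
where \cite[Section 2.1]{HS}
\begin{equation}\label{eq:q}
q=\tfrac1s h_{\partial M}(T,T)+\cot\theta\,A(\eta,\eta)=\tfrac1s \operatorname{tr}h_{\partial M}+H\cot\theta-\kappa .
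\end{equation}
The strong index is the supremum of the dimensions of spaces of compactly supported Lipschitz functions on which $Q$ is negative definite. These functions need not vanish on $\Gamma$. The weak index is defined in the same way using functions with zero integral, so the two differ by at most one. Stability means index zero. If $\Sigma$ is strongly stable, $f$ is locally Lipschitz and $\phi$ is Lipschitz with compact support, then
\begin{equation}\label{eq:product}
0\le Q(f\phi,f\phi)=\int_\Sigma f^2|\nabla\phi|^2+Q(f,f\phi^2).
\end{equation}

\begin{definition}\label{def:bg}
A chart of $M$, defined on a relatively open subset of $\{x_3\ge0\}$, is \emph{adapted} if $\partial M$ corresponds to $\{x_3=0\}$, $|Dx_3|=1$, and the metric of $M$ satisfies $|\bar g_{ij}-\delta_{ij}|\le\frac1{10}$. We say that $M$ has \emph{bounded geometry at scale $\rho$} if every point is the center $y$ of an adapted chart with domain $\{|x-y|<\rho,\ x_3\ge0\}$ in which $\rho|\partial \bar g_{ij}|+\rho^2|\partial^2\bar g_{ij}|\le1$.
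\end{definition}

Fermi coordinates about $\partial M$, or about small interior surfaces, show that a compact $M$ has bounded geometry at some scale. A half-space has it at every scale.

\subsection{Normalized surfaces}
We call an edged capillary surface \emph{$\eps$-normalized} if $|A|\le1$ and it lies in an adapted chart in which $|\partial \bar g_{ij}|+|\partial^2\bar g_{ij}|\le\eps$. We always take $\eps$ smaller than a suitable absolute constant. A reader interested only in the half-space may set $\eps=0$. Unless stated otherwise, constants $C$ and those implicit in $O(\cdot)$ are absolute; in particular they do not depend on $\theta$.

On such a surface put
\[
\nu_3=\langle\nu,Dx_3\rangle,\qquad u=1-c\,\nu_3,\qquad Z=-\frac{cH}{s^2}\,x_3,
\]
\[
P=c^2|\nabla x_3|^2=2u-u^2-s^2 .
\]
At each point choose a unit tangent vector $e$ with $\nabla x_3=|\nabla x_3|e$. Then
\[
\det A=HA(e,e)-|Ae|^2,\qquad |A|^2=H^2-2\det A .
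\]

\begin{lemma}\label{lem:identities}
On an $\eps$-normalized surface the Gauss curvature is $K=\det A+O(\eps)$, we have $\nabla^2x_3=-\nu_3A+O(\eps)$, and
\begin{align*}
|\nabla u|^2&=P\,(|Ae|^2+O(\eps)),&\Delta u&=(1-u)|A|^2+O(\eps),\\
s^4|\nabla Z|^2&=H^2P,& s^2\Delta Z&=H^2(1-u)+O(\eps).
\end{align*}
Along $\Gamma$ we have $u=s^2$, $Z=0$, $\nabla x_3=-s\eta$ and
\begin{equation}\label{eq:bdry}
\partial_\eta\log u=q+O(\eps/s),\qquad \partial_\eta Z=H\cot\theta=q+\kappa+O(\eps/s).
\end{equation}
Moreover $s^2/2\le u\le2$, $|\nabla x_3|^2\le2u$ and $|\nabla\sqrt u|\le1$.
\end{lemma}

\begin{proof}
The curvature of $M$ and the tensors $D^2x_i$, $D^3x_i$, $h_{\partial M}$ are $O(\eps)$. The Gauss equation and the identity $\nabla^2x_3=D^2x_3-\nu_3A$ give the formulas for $K$, $x_3$ and $Z$. For $X$ tangent to $\Sigma$,
\begin{equation}\label{eq:dnu}
X\nu_3=A(X,\nabla x_3)+D^2x_3(X,\nu).
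\end{equation}
Since $D^2x_3(\cdot,Dx_3)=0$ and $|\nu-\nu_3Dx_3|=|\nabla x_3|$, the last term is $O(\eps|\nabla x_3||X|)$. This gives $|\nabla u|^2$ and, with \eqref{eq:q}, also \eqref{eq:bdry}. By the Codazzi equation $\operatorname{div}A=O(\eps)$, so the divergence of \eqref{eq:dnu} gives $\Delta\nu_3=-\nu_3|A|^2+O(\eps)$. The final assertions follow from $u\ge1-|c|$, $u\ge 1-|\nu_3|$ and $P\le2u$.
\end{proof}

Let $\phi$ be Lipschitz with compact support. The divergence theorem for $u\phi^2\nabla x_3$ and Lemma \ref{lem:identities} give the trace inequality
\begin{equation}\label{eq:trace}
s^3\int_\Gamma\phi^2\le C\int_\Sigma u\phi^2+u^2|\nabla\phi|^2 .
\end{equation}
We also have $Ju=|A|^2+O(\eps)$. If $\Sigma$ is strongly stable, we take $f=u$ in \eqref{eq:product} and bound the boundary term by \eqref{eq:bdry} and \eqref{eq:trace}. This yields
\begin{equation}\label{eq:stab}
\int_\Sigma(|A|^2-C\eps)\,u\phi^2\le2\int_\Sigma u^2|\nabla\phi|^2 .
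\end{equation}

\subsection{The hyperbolic metric}
A normalized surface is orientable, so its double $\hat\Sigma$ across $\Gamma$ is a Riemann surface. We extend $g$ and functions on $\Sigma$ evenly to $\hat\Sigma$.

Let $\Omega=B_R(p)$ with $R<d_\Sigma(p)$ and $\overline\Omega\ne\Sigma$. The double of $\Omega$ omits an open subset of each component of $\hat\Sigma$, so it has a unique complete conformal metric of curvature $-1$. By uniqueness the reflection is an isometry, so $\Gamma\cap\Omega$ is geodesic. Writing the metric as $\lambda^2g$ on $\Omega$, we obtain
\begin{equation}\label{eq:lambda}
\Delta\log\lambda=\lambda^2+K\ \text{ in }\Omega,\qquad \partial_\eta\log\lambda=-\kappa\ \text{ on }\Gamma\cap\Omega .
\end{equation}
Let $r$ be the distance from $p$ in $(\Omega,\lambda^2g)$. It is proper, $|\nabla r|\le\lambda$, and $\int_{\{r<t\}}\lambda^2\le2\pi(\cosh t-1)$. Hence, for $\beta>\frac12$ and $0<t<\frac12$,
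\begin{equation}\label{eq:growth}
\int_\Omega\lambda^2e^{-2\beta r}\le C(\beta),\qquad \int_{\{t<r<1\}}\frac{\lambda^2}{r^2}\le C|\log t| .
\end{equation}

\subsection{Local geometry}
The next two lemmas are proved in Appendix \ref{app}. The first says that the geometry is controlled at the scale $\sqrt u$, uniformly in $\theta$. We write $\D_t=\{\zeta\in\mathbb C:|\zeta|<t\}$.

\begin{lemma}\label{lem:chart}
Let $\Sigma$ be $\eps$-normalized, $p\in\Sigma$ and $0<t<\min\{2,d_\Sigma(p)\}$. Suppose that $t\le\sqrt{u(p)}$ or $t\le\dist(p,\Gamma)$. Then there is a conformal embedding $\psi:\D_1\to\hat\Sigma$ with $\psi(0)=p$, whose image lies over $B_{t/2}(p)$, such that
\[
\psi^*g=t^2e^{2\omega}|d\zeta|^2,\qquad \|\omega\|_{C^{0,1/2}}+\big\||A|^2\circ\psi\big\|_{C^{0,1/2}}\le C .
\]
\end{lemma}

Let $V$ and $V'$ be the projections to $\Sigma$ of $\psi(\D_{1/2})$ and $\psi(\D_{1/4})$. Both have area comparable to $t^2$. If $B_{t/2}(p)\subset\Omega$, the Schwarz--Pick lemma gives
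\begin{equation}\label{eq:schwarz}
\lambda(p)\le C/t,\qquad\text{and}\qquad r\le\log3\ \text{ on $V$ if $p$ is the center of $\Omega$.}
\end{equation}
The choice $t=s/2$ is allowed wherever $d_\Sigma>1$. So there is an absolute $c_0>0$ such that a ball of radius $2c_0s$ about such a point has area at most $Cs^2$ and is covered by $C$ balls of radius $c_0s$. Induction on the radius, in steps of $c_0s$, gives
\begin{equation}\label{eq:area}
\big|\overline{B_{Ls}(p)}\big|\le C(L)\,s^2\qquad\text{if }d_\Sigma(p)>L+2 .
\end{equation}

\begin{lemma}\label{lem:hopf}
Let $\Sigma$ be $\eps$-normalized. If $\delta=\dist(p,\Gamma)\le R$ and $d_\Sigma(p)>2R$, then
\[
|\nabla x_3(p)|+\delta|A(p)|\le C(R)\big(s+(H+\eps)\delta\big).
\]
\end{lemma}

\section{A subsolution for the Jacobi operator}\label{sec:sub}

In this section $\Sigma$ is $\eps$-normalized with $H>0$, and $\Omega,\lambda$ are as in \eqref{eq:lambda}. Stability is not used. Define
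\begin{equation}\label{eq:F}
\sigma=\frac12\Big(\frac{\lambda^2u}{H^2}\Big)^{1/3},\qquad W=\frac53-\frac23e^{-Z},\qquad F=u+\sigma\max\{u,\,s^2W\}.
\end{equation}
Since $s^2\le2u$, we have
\begin{equation}\label{eq:Fbounds}
(1+\sigma)u\le F\le(1+\tfrac{10}3\sigma)u .
\end{equation}
The summand $u$ is effective where $\lambda^2u/H^2$ is small, and $\sigma u$ where it is large. The alternative $\sigma s^2W$ corrects the boundary condition.

\begin{proposition}\label{prop:sub}
There is an absolute constant $\delta_0\in(0,1)$ such that, for every nonnegative Lipschitz function $\varphi$ with compact support in $\Omega$,
\[
Q(F,\varphi)\le-\int_\Omega\Big[\big(\tfrac14+\delta_0\big)\lambda^2+\frac{\delta_0H^2-C\eps}{u}\Big]F\varphi+\frac{C\eps}s\int_\Gamma F\varphi .
\]
\end{proposition}

\begin{proof}
Let $G_1=\sigma u$, $G_2=\sigma s^2W$ and $F_i=u+G_i$. These functions are smooth, and $F=\max\{F_1,F_2\}$. Put
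\[
a=\frac{A(e,e)}H,\quad b=\frac{|Ae|^2}{H^2}\ge a^2,\quad U=\frac u{s^2}\ge\frac12,\quad \mu=\frac{\lambda^2u}{H^2}=8\sigma^3,\quad\eps'=\frac\eps{H^2},
\]
and $\mathcal L=\frac u{H^2}\big(J-\frac14\lambda^2\big)$. Then $|A|^2=H^2(1-2a+2b)$. By Lemma \ref{lem:identities} and \eqref{eq:lambda}, the following identities hold up to errors $O(\eps')$:
\begin{align}
\frac{\mathcal Lu}u&=1-2a+2b-\frac\mu4,\label{eq:Lu}\\
\frac u{H^2}\Delta\log\lambda&=\mu+u(a-b),\label{eq:loglambda}\\
\frac u{H^2}\Delta\log u&=1-2a+\frac bU-u(1-2a+b).\label{eq:logu}
\end{align}
We will use that $\Delta G/G\ge\Delta\log G$ for $G>0$.

\medskip
\underline{Step 1:} the function $F_1$.
The function $G_1$ is a constant multiple of $\lambda^{2/3}u^{4/3}$. By \eqref{eq:loglambda} and \eqref{eq:logu},
\[
\frac{\mathcal LG_1}{G_1}\ge\frac5{12}\mu+\frac43\Big(1-2a+\frac bU\Big)+\frac u3(4a-1)-C\eps' ;
\]
the terms containing $ub$ cancel. Dropping $b/U$ and using \eqref{eq:Lu}, we get
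\[
\frac{\mathcal LF_1}u\ge\Big\{1-2a+2a^2+\frac{4\sigma}3(1-2a)+\frac{\sigma u}3(4a-1)\Big\}+\Big(\frac{5\sigma}{12}-\frac14\Big)\mu-C\eps'(1+\sigma).
\]
The expression in braces is affine in $u\in[0,2]$. At $u=2$ it equals $1-2a+2a^2+\frac23\sigma\ge\frac12$. At $u=0$ it equals $2a^2+(1+\frac43\sigma)(1-2a)$, whose minimum over $a$ is $\frac12-\frac89\sigma^2$. Hence
\begin{equation}\label{eq:F1}
\frac{\mathcal LF_1}u\ge\frac12-\frac89\sigma^2+\Big(\frac{5\sigma}{12}-\frac14\Big)\mu-C\eps'(1+\sigma).
\end{equation}

\medskip
\underline{Step 2:} the function $F_2$, on the set where $F_2\ge F_1$.
On this set $\frac12\le U\le W<\frac53$. Put $\vartheta=U/W\in[\frac3{10},1]$ and $k=\frac53-W\in(0,\frac76]$. As a function of $Z$,
\[
(\log W)'=\frac kW,\qquad(\log W)''=-\frac{5k}{3W^2}.
\]
Since $P/s^2=2U-1-Uu$, Lemma \ref{lem:identities} gives
\[
\frac u{H^2}\Delta\log W=\vartheta k\Big(1-\frac{5(2U-1)}{3W}\Big)-uk\vartheta\Big(1-\frac53\vartheta\Big)+O(\eps').
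\]
The function $G_2$ is a constant multiple of $\lambda^{2/3}u^{1/3}W$. Therefore
\begin{align*}
\frac{\mathcal LG_2}{G_2}\ge{}&\frac5{12}\mu+\frac13\Big(1-2a+\frac bU\Big)+\vartheta k\Big(1-\frac{5(2U-1)}{3W}\Big)\\
&+u\Big[\frac23-\frac23a+b-k\vartheta\Big(1-\frac53\vartheta\Big)\Big]-C\eps'.
\end{align*}
The square bracket is at least $\frac59-\frac76\cdot\frac3{20}>0$, and $1-2a+b/U\ge1-U$. So
\[
\frac{\mathcal LG_2}{G_2}\ge\frac5{12}\mu+\vartheta\Big\{\frac{W(1-U)}{3U}+k\Big(1-\frac{5(2U-1)}{3W}\Big)\Big\}-C\eps' .
\]
For fixed $W$ the expression in braces decreases in $U$. It is thus at least its value at $U=W$, which is
\[
2W+\frac{25}{9W}-\frac{47}9\ge\frac{10\sqrt2}3-\frac{47}9>-\frac59 .
\]
Now $G_2/u=\sigma/\vartheta$ and $1-2a+2b\ge\frac12$. With \eqref{eq:Lu} we conclude that
\begin{equation}\label{eq:F2}
\frac{\mathcal LF_2}u\ge\frac12-\frac59\sigma+\Big(\frac{5\sigma}{12}-\frac14\Big)\mu-C\eps'(1+\sigma).
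\end{equation}

\medskip
\underline{Step 3:} positivity.
We have $\mu=8\sigma^3$, $\frac59\sigma\le\frac1{10}+\frac89\sigma^2$ and $2\sigma^3\le\frac35\sigma^2+\frac53\sigma^4$. Apart from the error terms, the right sides of \eqref{eq:F1} and \eqref{eq:F2} are therefore at least
\[
\frac25-\frac89\sigma^2-2\sigma^3+\frac{10}3\sigma^4\ \ge\ \frac25-\frac32\sigma^2+\frac53\sigma^4 .
\]
The last polynomial is positive, because $\frac94<4\cdot\frac25\cdot\frac53$. As it has degree four, it is at least $\delta_0(1+8\sigma^3)(1+\frac{10}3\sigma)$ for all $\sigma\ge0$, with an absolute $\delta_0\in(0,1)$. By \eqref{eq:Fbounds}, wherever $F=F_i$ we have $\mathcal LF_i\ge(\delta_0(1+\mu)-C\eps')F$, that is,
\begin{equation}\label{eq:pointwise}
JF_i\ge\Big[\big(\tfrac14+\delta_0\big)\lambda^2+\frac{\delta_0H^2-C\eps}u\Big]F .
\end{equation}

\medskip
\underline{Step 4:} the boundary.
On $\Gamma$ we have $U=W=1$, so $F_1=F_2$. By \eqref{eq:bdry} and \eqref{eq:lambda},
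\[
\partial_\eta\log G_2=-\tfrac23\kappa+\tfrac13q+\tfrac23(q+\kappa)+O(\eps/s)=q+O(\eps/s).
\]
The same holds for $u$, so
\[
Q(F_2,\varphi)\le-\int_\Omega\varphi JF_2+\frac{C\eps}s\int_\Gamma F\varphi .
\]
Let $f=F_1-F_2$, so that $F=F_2+f_+$. Multiply $\Delta f$ by $\varphi\min\{f_+/t,1\}$, which vanishes on $\Gamma$, and integrate by parts. Discarding the nonnegative term containing $|\nabla f|^2$ and letting $t\downarrow0$, we find
\[
Q(f_+,\varphi)\le-\int_{\{f>0\}}\varphi Jf .
\]
Adding the last two inequalities and applying \eqref{eq:pointwise} finishes the proof.
\end{proof}

\section{Curvature bounds for capillary surfaces}\label{sec:curv}

In this section we prove Theorem \ref{thm:curvature}. A blow-up sequence may degenerate when its contact angles tend to $0$ or $\pi$, so we do not pass to a limit surface. We estimate along the sequence instead, treating separately the cases in which the mean curvature does and does not tend to zero.

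\subsection{Mean curvature bounded from below}

\begin{proposition}\label{prop:large}
For every $H_0>0$ there are $\eps,R>0$ such that every strongly stable $\eps$-normalized surface with $H\ge H_0$ satisfies $d_\Sigma\le R$.
\end{proposition}

\begin{proof}
In this proof constants may depend on $H_0$, and $\eps$ is small in terms of $H_0$. Suppose that $d_\Sigma(p_0)>3L+2$ for some $p_0$ and some $L\ge8$. We will show that $L\le C$.

We begin with a standard point selection. Given $p_i$, put $t_i=\sqrt{u(p_i)}$. If $B_{Lt_i}(p_i)$ contains a point where $u>4t_i^2$, call it $p_{i+1}$. Since $t_{i+1}>2t_i$ and $t_i\le\sqrt2$, the process stops, and $\sum t_i<3$. Let $p$ be the last point and $t=\sqrt{u(p)}$. Then
\[
\Omega:=B_{Lt}(p)\subset B_{3L}(p_0),\qquad u\le4t^2\ \text{ on }\Omega .
\]

We have $|A|^2-C\eps\ge H_0^2/4$ in \eqref{eq:stab}. Thus $\overline\Omega\neq\Sigma$, for otherwise we could take $\phi=1$. Let $\lambda$ and $r$ be the functions associated with $\Omega$, and put $\chi=e^{-\beta r}$ with $\beta=(\frac14+\frac{\delta_0}2)^{1/2}$. Apply \eqref{eq:stab} to $(\chi-j^{-1})_+$ and let $j\to\infty$. By \eqref{eq:growth},
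\begin{equation}\label{eq:mass}
\int_\Omega u\chi^2\le Ct^4\int_\Omega\lambda^2\chi^2\le Ct^4 .
\end{equation}

Choose a cutoff $0\le\xi\le1$, equal to $1$ on $B_t(p)$ and supported in $B_{Lt/2}(p)$, with $|\nabla\xi|\le4/(Lt)$. At each point of its support we may apply \eqref{eq:schwarz} at the scale $\sqrt u$. This gives $\lambda^2u\le C$, and hence $u\le F\le Cu$ there.

Let $\phi=\chi\xi$. We use \eqref{eq:product} with $f=F$, and Proposition \ref{prop:sub} with $\varphi=F\phi^2$. By \eqref{eq:trace}, the boundary term is at most
\[
C\eps s^3\int_\Gamma\phi^2\le C\eps\int_\Omega F^2\Big(\frac{\phi^2}u+|\nabla\phi|^2\Big).
\]
For small $\eps$ it follows that
\[
\int_\Omega\Big[\big(\tfrac14+\delta_0\big)\lambda^2+\frac{\delta_0H_0^2}{2u}\Big]F^2\phi^2\le(1+C\eps)\int_\Omega F^2|\nabla\phi|^2 .
\]
Since $\beta^2<\frac14+\delta_0$, Young's inequality gives
\[
(1+C\eps)|\nabla\phi|^2\le(\tfrac14+\delta_0)\lambda^2\phi^2+C\chi^2|\nabla\xi|^2 .
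\]
The terms containing $\lambda^2$ cancel, and \eqref{eq:mass} yields
\[
\int_\Omega u\phi^2\le\frac C{L^2t^2}\int_\Omega u^2\chi^2\le\frac{Ct^4}{L^2}.
\]
Finally, let $V\subset B_{t/2}(p)$ be given by Lemma \ref{lem:chart} at $p$ and scale $t$. Its area is at least $t^2/C$. On $V$ we have $u\ge t^2/4$ and, by \eqref{eq:schwarz}, $\phi\ge\frac13$. So the left side is at least $t^4/C$, and $L\le C$.
\end{proof}

\subsection{Mean curvature tending to zero}

\begin{proposition}\label{prop:small}
There is no sequence of strongly stable $\eps_n$-normalized surfaces $\Sigma_n$, with arbitrary angles $\theta_n$, and points $p_n\in\Sigma_n$ such that
\[
\eps_n\to0,\qquad H_n\to0,\qquad d_{\Sigma_n}(p_n)\to\infty,\qquad|A(p_n)|\ge\tfrac12 .
\]
\end{proposition}

\begin{proof}
Suppose there is one. We pass to subsequences freely and drop the index $n$.

\begin{claim}
We may assume that there is $C_1$ such that, for every $L$ and all sufficiently large $n$, we have $u\le C_1s^2$ and $|Z|\le1$ on $\Omega=B_{Ls}(p)$.
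\end{claim}

If $\dist(p,\Gamma)\to\infty$, replace $\Sigma$ by balls about $p$ that miss $\Gamma$ and whose radii tend to infinity. These have empty boundary, so we may take $\theta=\pi/2$. Then $u=s=1$ and $Z=0$.

Otherwise $\dist(p,\Gamma)\le R$ for a fixed $R$. If $s$ is bounded away from zero, the claim follows from $u\le2$, $x_3\le R+L$ and $H\to0$.

Suppose that $s\to0$. Since $|A(p)|\ge\frac12$, Lemma \ref{lem:hopf} gives $\dist(p,\Gamma)\le C(R)s$ for large $n$. So every point of $\Omega$ is joined to $\Gamma$ by a path of length at most $(L+C(R))s$, which tends to zero. Lemma \ref{lem:hopf}, now with $R=1$, shows that for large $n$ we have $|\nabla x_3|\le Cs$ along this path, with $C$ absolute. In particular $\nu_3$ does not vanish on the path, so it has the sign of $c$. Hence on $\Omega$
\[
u\le1-c^2\nu_3^2\le s^2+|\nabla x_3|^2\le Cs^2,\qquad |Z|\le \frac{Hx_3}{s^2}\le CH(L+C(R))\to0 .
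\]
This proves the claim.

From now on constants may depend on $C_1$, but not on $L$ or $n$. We fix a large $L$ and write $o(1)$ for quantities that tend to zero as $n\to\infty$. Let $\psi,V,V'$ be given by Lemma \ref{lem:chart} at $p$ and scale $s/2$. The H\"older bound for $|A|^2$ gives $\int_{V'}|A|^2\ge s^2/C$. By \eqref{eq:stab} and \eqref{eq:area},
\begin{equation}\label{eq:capacity}
\int_\Sigma|\nabla\phi|^2\ge\frac1C-o(1)
\end{equation}
for every Lipschitz $0\le\phi\le1$ which is supported in $\overline\Omega$ and equals $1$ on $V'$. In particular $\overline\Omega\ne\Sigma$ for large $n$, so $\lambda$ and $r$ are defined. We will contradict \eqref{eq:capacity} by showing that $V'$ is small in the hyperbolic metric.

Let $G=\lambda e^Z$. Since $\det A+|A|^2\ge0$, Lemma \ref{lem:identities} and \eqref{eq:lambda} give
\[
JG\ge(\lambda^2-o(1)s^{-2})G\ \text{ in }\Omega,\qquad \partial_\eta G=(q+o(1)s^{-1})G\ \text{ on }\Gamma\cap\Omega.
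\]
Let $\chi=e^{-2r/3}$. Choose a cutoff $0\le\xi\le1$, equal to $1$ on $B_s(p)$ and supported in $B_{Ls/2}(p)$, with $|\nabla\xi|\le4/(Ls)$. On its support $\lambda\le C/s$ by \eqref{eq:schwarz}. Also $\int_\Gamma\xi^2\le C(L)s$ by \eqref{eq:trace} and \eqref{eq:area}. Thus, when we apply \eqref{eq:product} with $f=G$ and $\phi=\chi\xi$, both error terms are $o(1)s^{-2}$. As $|\nabla\phi|^2\le\frac89\lambda^2\phi^2+2\chi^2|\nabla\xi|^2$, we obtain from \eqref{eq:growth} that
\[
\frac19\int_\Omega\lambda^2G^2\chi^2\xi^2\le2\int_\Omega G^2\chi^2|\nabla\xi|^2+\frac{o(1)}{s^2}\le\frac{CL^{-2}+o(1)}{s^2}.
\]
Hence $s^2\int_V\lambda^4\le CL^{-2}$ for large $n$.

Write $\psi^*(\lambda^2g)=\ell^2|d\zeta|^2$. Then $\int_{\D_{1/2}}\ell^4\le CL^{-2}$ with respect to Lebesgue measure. This metric has curvature $-1$, so $\log\ell$, and therefore $\ell^4$, is subharmonic. By the mean value inequality, $\ell\le t:=CL^{-1/2}$ on $\D_{1/4}$. Consequently $r\le t$ on $V'$.

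For large $L$, the function $\phi=\min\{1,(\log r/\log t)_+\}$ is admissible in \eqref{eq:capacity}. By \eqref{eq:growth} its Dirichlet integral is at most $C/|\log t|$. This is a contradiction if we first take $L$, and then $n$, large enough.
\end{proof}

\subsection{The curvature estimate}

\begin{restated}
There is an absolute constant $C_0$ such that
\[
|A(p)|\min\{d_\Sigma(p),\rho\}\le C_0
\]
at every point $p$ of every strongly stable edged capillary surface in a 3-manifold with bounded geometry at scale $\rho$.
\end{restated}

\begin{proof}
Suppose not. After scaling so that $\rho=1$, there are such surfaces $\Sigma_n$ in manifolds $M_n$, and points $p_n'$, with
\[
|A(p_n')|R_n\to\infty,\qquad R_n=\tfrac14\min\{d_{\Sigma_n}(p_n'),1\}.
\]
The closed ball of radius $R_n$ about $p_n'$ is compact and lies in the adapted chart centered at the image of $p'_n$. Let $p_n$ maximize $|A|\,(R_n-\dist(p_n',\cdot))$ on this ball, and put $t_n=\frac12(R_n-\dist(p_n',p_n))$. Then $|A|\le2|A(p_n)|$ on $B_{t_n}(p_n)$, and $t_n|A(p_n)|\to\infty$.

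Multiply lengths and coordinates by $2|A(p_n)|$, which tends to infinity. The balls $B_{t_n}(p_n)$ become strongly stable $\eps_n$-normalized surfaces with $\eps_n\to0$. They satisfy $|A(p_n)|=\frac12$, and the distance from $p_n$ to the edge tends to infinity. By Proposition \ref{prop:large} their mean curvatures tend to zero. This contradicts Proposition \ref{prop:small}.

The statement for a half-space follows by letting $\rho\to\infty$.
\end{proof}

\section{Capillary surfaces with finite index}\label{sec:index}

\begin{proof}[Proof of Corollary \ref{cor:diameter}]
Let $R=2C_0/H\le\rho$ and $I=\Index_s(\Sigma)$. Since $|A|R\ge HR/\sqrt2>C_0$, Theorem \ref{thm:curvature} shows that no ball of radius $R$ in $\Sigma$ is strongly stable. Suppose that the diameter exceeds $2RI$. Then some minimizing curve contains $I+1$ points at mutual distances at least $2R$. The balls of radius $R$ about them are disjoint, and each supports a function on which $Q$ is negative. So the index is at least $I+1$, which is absurd. Being complete and bounded, $\Sigma$ is compact.
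\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigidity} and Corollary \ref{cor:classification}]
A half-space has bounded geometry at every scale, so Corollary \ref{cor:diameter} gives (1).

A weakly stable surface has strong index at most one. If it is noncompact, then $H=0$ by (1). In particular $H\cos\theta\ge0$, and a weakly stable noncompact capillary surface in a half-space with this property is a half-plane by \cite[Theorem 1.5]{HS}. Conversely, on a half-plane $Q$ is the Dirichlet form. This proves (2).

A compact weakly stable capillary surface immersed in a half-space is a spherical cap by \cite{So}. With (2), this gives Corollary \ref{cor:classification}.
\end{proof}

\begin{remark}
By Theorem \ref{thm:rigidity}(1), the hypotheses of the structure theorem \cite[Theorem 1.4]{HS} are automatic in a half-space. Thus every noncompact capillary surface of finite index in a half-space has finite total curvature, and is conformally a compact Riemann surface with boundary minus finitely many points.
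\end{remark}

\appendix
\section{Two local estimates}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:chart}]
Let $\gamma>0$ be a small absolute constant. We choose a point $p_0$, a radius $t_0$, and functions $y_1,y_2$ vanishing at $p_0$, as follows.
\begin{itemize}
\item If $\dist(p,\Gamma)\ge\gamma^2t$, let $p_0=p$ and $t_0=\gamma^2t$. Let $y_1,y_2$ be affine functions of $x$ whose ambient gradients at $p$ form an orthonormal basis of $T_p\Sigma$.
\item Otherwise, let $p_0\in\Gamma$ be closest to $p$ and $t_0=\gamma t$. Here $t\le\sqrt{u(p)}\le s+\gamma^2t$, so $t\le2s$. Let $y_1$ be affine in $x$ with $Dy_1(p_0)=\tau$, and let $y_2=x_3/s$.
\end{itemize}
In both cases $\nabla y_1,\nabla y_2$ are orthonormal at $p_0$, and $|\nabla^2y_i|\le C\gamma/t_0$. So the differential of $y=(y_1,y_2)$ is within $C\gamma$ of an isometry on $B_{t_0}(p_0)\subset B_{t/2}(p)$. We treat the second case. The first is the same, with disks in place of half-disks and no boundary conditions.

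We have $y_2\ge0$, with equality exactly on $\Gamma$. Lifting rays from the origin gives an inverse of $y$ on the half-disk of radius $t_0/2$, whose image contains $B_{t_0/4}(p_0)$. Rescale this half-disk and the metric to unit size. The coefficients $g^{ij}=\langle\nabla y_i,\nabla y_j\rangle$ are then within $C\gamma$ of $\delta^{ij}$ in $C^{0,1}$.

Consider the $g$-harmonic function with the same boundary values as $y_2$. By \cite[Theorem 8.16 and Section 8.11]{GT}, it is within $C\gamma$ of $y_2$ in $C^{1,1/2}$ on the half-disk of radius $\frac12$. With its conjugate it defines a conformal coordinate $\zeta$, real on $\Gamma$ and $C^{1,1/2}$-close to $y_1+iy_2$. By reflection, $\zeta$ is a coordinate on $\hat\Sigma$ whose range contains $\D_{1/4}$. We have $g=t^2e^{2\omega}|d\zeta|^2$ with $\|\omega\|_{C^{0,1/2}}\le C(\gamma)$, and $|\zeta(p)|\le C\gamma$. We now fix $\gamma$ small enough for all this and for $|\zeta(p)|<\frac1{16}$.

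On the upper half of $\D_{1/4}$ consider the Hopf differential $\Phi=t^{-2}A(\partial_\zeta,\partial_\zeta)$. It is bounded, and so is $\partial_{\bar\zeta}\Phi$ by the Codazzi equation. On $\Gamma$ we have $\operatorname{Im}\Phi=\pm\frac12e^{2\omega}A(\tau,\eta)$, and \eqref{eq:dnu} with $X=\tau$ gives
\[
A(\tau,\eta)=D^2x_3(\tau,T).
\]
By \eqref{eq:q} we have $|D_\tau\tau|\le|\kappa|+1\le C/s$. Since $sT=\nu-cDx_3$, also $|D_\tau T|\le C/s$. So the derivative of $A(\tau,\eta)$ along $\Gamma$ is at most $C/t$, and $\operatorname{Im}\Phi$ is bounded in $C^{0,1/2}$ on the diameter.

Subtract from $\Phi$ the Cauchy transform of $\partial_{\bar\zeta}\Phi$, which is bounded in $C^{0,1/2}$. What remains is a bounded holomorphic function whose imaginary part is bounded in $C^{0,1/2}$ on the diameter. By Privalov's theorem on conjugate functions, $\Phi$ is bounded in $C^{0,1/2}$ on the upper half of $\D_{1/8}$. Hence so is $|A|^2=\frac12H^2+8e^{-4\omega}|\Phi|^2$. Restricting to the disk of radius $\frac1{16}$ about $\zeta(p)$ and rescaling gives $\psi$.
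\end{proof}

\begin{remark}\label{rmk:derivative}
The boundary values of $\operatorname{Im}\Phi$ are determined by $h_{\partial M}$, and the conjugate of a bounded function need not be bounded. This is one reason why Definition \ref{def:bg} controls a derivative of $h_{\partial M}$.
\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:hopf}]
We may assume that $\delta>0$, and constants may depend on $R$. Put $m=H+\eps$. The function $\Delta x_3=-H\nu_3+\operatorname{tr}_\Sigma D^2x_3$ and its gradient are bounded by $Cm$.

Let $m_0\ge0$ be the minimum of $x_3$ on $\overline{B_{\delta/2}(p)}$. Any two points of this ball are joined by a chain of at most $C$ of the charts of Lemma \ref{lem:chart}, at scale $\min\{1,\delta/2\}$. Since $x_3\ge0$, the Harnack inequality gives
\begin{equation}\label{eq:harnack}
x_3\le C(m_0+m\delta^2)\qquad\text{on }B_{\delta/2}(p).
\end{equation}

Let $z=\dist(p,\cdot)/\delta$. As $K\ge-C$ and $B_\delta(p)$ misses $\Gamma$, Laplacian comparison gives $\Delta z\le C\delta^{-2}$ weakly on $\{\frac12<z<1\}$. So for a large $k=k(R)$, the function $v=e^{-kz}-e^{-k}$ satisfies $0\le v\le1$ and $\Delta v\ge e^{-k}\delta^{-2}$ there.

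Either $m_0\le Cm\delta^2$, or $x_3-m_0v$ is superharmonic on $\{\frac12<z<1\}$. In the second case $x_3\ge m_0v$ by the maximum principle. Both sides vanish at the endpoint of a shortest geodesic from $p$ to $\Gamma$, where $|\nabla x_3|=s$. Comparing derivatives there gives $m_0ke^{-k}\le s\delta$. In both cases \eqref{eq:harnack} yields $x_3\le C(s\delta+m\delta^2)$ on $B_{\delta/2}(p)$.

In the chart at $p$, the gradient of $\omega$ is bounded near the origin because $K$ is bounded. The interior Schauder estimate therefore gives
\[
\delta|\nabla x_3(p)|+\delta^2|\nabla^2x_3(p)|\le C(s\delta+m\delta^2).
\]
The lemma follows, since $|A|\le(|\nu_3|+|\nabla x_3|)|A|\le|\nabla^2x_3|+|\nabla x_3|+C\eps$.
\end{proof}

\end{document}
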